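\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathbb S}
\newcommand{\Finf}{{\mathcal F}^{\infty}}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Observation}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[Spheres at the end of a uniform scale]{Spheres at the end of a
uniform interpolation scale: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea, Ferenczi, Gesing and Tradacete proved that a uniformly convex
complex space $X$ with a $1$-FDD has its sphere uniformly homeomorphic to
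that of $\ell_2$, provided the scale $(\overline{X}^*,X)$ is uniform to
the right. We give a short proof based on the Poisson formula. It applies
to every regular couple of reflexive spaces with a uniformly convex right
endpoint, with or without a finite dimensional decomposition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Spheres of uniformly convex spaces}

Is the unit sphere $S_X$ of a separable, infinite dimensional, uniformly
convex space always uniformly homeomorphic to $S_{\ell_2}$? In the
presence of a lattice structure the answer is yes, and finite cotype is
already enough. This is due to Odell and Schlumprecht \cite{OS} for
unconditional bases, and to Chaatit \cite{Cha} for lattices with a weak
unit; see \cite[Chapter 9]{BL}. The question also bears on Property (H) of
Kasparov and Yu. By recent work of Cheng, Wang and Zhang \cite{CWZ}, the
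degree one form of that property holds as soon as $S_X$ embeds uniformly
into a Hilbert space.

Complex interpolation offers an approach which needs no lattice. Daher
\cite{Da}, and independently Kalton, showed that the spaces $X_s$,
$0<s<1$, of a regular scale of uniformly convex spaces have uniformly
homeomorphic spheres. Suppose that $X$ is uniformly convex and has a
$1$-FDD, that is, a finite dimensional decomposition whose partial sum
projections have norm one. Then $X$ and its antidual $\overline{X}^*$
generate a scale with $\ell_2$ in the middle. But $X$ is an endpoint of
this scale, so Daher's theorem does not reach it.

Corr\^ea, Ferenczi, Gesing and Tradacete \cite{CFGT} found a condition
under which the endpoint can be reached. Vertical translation in the strip
induces a flow on each sphere $S_{X_s}$. They call the scale \emph{uniform
to the right} when these flows are equi-uniformly continuous as $s\to1$,
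outside a set of times of small measure (Definition \ref{def:uniform}).
Their main result is that this condition on $(\overline{X}^*,X)$ makes
$S_X$ uniformly homeomorphic to $S_{\ell_2}$
\cite[Corollary 6.11]{CFGT}. Our purpose is to prove it more simply.

\subsection{Relation to the original proof}

The only earlier proof known to us is that of \cite{CFGT}. From it we keep
the homeomorphism itself, which is their limit Mazur map, and the idea of
using the vertical flows to carry estimates from one height in the strip
to another. Three things are done differently.

First, we show that the interior norms of an analytic function converge to
its boundary norm at every Lebesgue point. This replaces a two-sided
estimate for differences of minimal functions, which rests on the uniform
convexity of both Bochner spaces $L_2(X_0)$ and $L_2(X_1)$
\cite[Proposition 5.8 and Lemma 5.9]{CFGT}.

Second, we define the map only at Lebesgue points, and extend it by
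completeness at the very end. One implication then yields the uniform
continuity of both the map and its inverse. The construction of the limit
map in the weak topology \cite[Lemmas 5.4 and 6.8]{CFGT} is not needed.

Third, the range is dense for a reason of convexity. A unit vector of
$X_1$ is nearly an average of boundary values of a minimal function, so it
is close to one of them. In \cite[Propositions 6.9 and 6.10]{CFGT}
surjectivity is obtained instead by restricting to finite dimensional
spheres, proving injectivity there and applying the Borsuk--Ulam theorem.
That step is the reason for the FDD in their result on general scales, and
we can therefore omit this hypothesis.

\subsection{Outline of the paper}

Section \ref{sec:background} fixes the notation and recalls the classical
facts we use. Section \ref{sec:border} contains three lemmas, none of
which involves uniformity of the scale. In Section \ref{sec:uniform} we
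combine them to obtain the following statement. No result proved in
\cite{CFGT} is used.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $(X_0,X_1)$ be a regular couple of reflexive spaces, with $X_1$
uniformly convex, whose scale is uniform to the right. Then $S_{X_1}$ is
uniformly homeomorphic to $S_{X_{1/2}}$.

In particular, $S_X$ is uniformly homeomorphic to $S_{\ell_2}$ for every
uniformly convex complex space $X$ with a $1$-FDD such that
$(\overline{X}^*,X)$ is uniform to the right.
\end{theorem}

\section{Background on interpolation and minimal functions}
\label{sec:background}

Throughout, $(X_0,X_1)$ is a compatible couple of reflexive complex Banach
spaces. We assume that it is \emph{regular}, meaning that $X_0\cap X_1$ is
dense in each of them, and that $X_1$ is uniformly convex. Thus, for
$0<\eps\le2$,
\[
\delta(\eps):=\inf\Big\{1-\Big\|\frac{v+v'}2\Big\|_1:\
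\|v\|_1,\|v'\|_1\le1,\ \|v-v'\|_1\ge\eps\Big\}>0 .
\]
We write $\Sigma=X_0+X_1$ and $\St=\{z\in\C:0\le\re z\le1\}$. Let $\mu_z$
be the harmonic measure on $\partial\St$ at an interior point $z$. For
$0<s<1$, the measure $\mu_s$ gives mass $1-s$ to the left line and mass
$s$ to the right line, where its density at $1+iu$ is
\[
p_s(u)=\frac{\sin\pi s}{2(\cosh\pi u+\cos\pi s)} .
\]
We denote by $\gamma$ the symmetric probability measure
$2p_{1/2}(u)\,du$ on $\R$.

Let $\Finf$ consist of the functions $K:\St\to\Sigma$ which are analytic
in the interior, whose boundary functions $u\mapsto K(j+iu)$ belong to the
Bochner spaces $L_\infty(\R;X_j)$ for $j=0,1$, and which satisfy the
Poisson formula $K(z)=\int_{\partial\St}K\,d\mu_z$. The norm
$\|K\|_\infty$ is the larger of the two $L_\infty$ norms. The
interpolation space $X_s=\{K(s):K\in\Finf\}$ carries the quotient norm
$\|\cdot\|_s$. Calder\'on's definition gives the same norm, and so does
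the use of $L_p$ norms on the boundary (\cite[p.~288]{Da}; see also
\cite[Section 3]{CCFG}). We write $\|\cdot\|_z$ for $\|\cdot\|_{\re z}$.

Our basic tool is Calder\'on's inequality (\cite{Ca}; see
\cite[Lemma 4.3.2]{BeLo}): for $K\in\Finf$ and $0<s<1$,
\begin{equation}\label{eq:calderon}
\|K(s)\|_s\le\exp\int_{\partial\St}\log\|K(w)\|_w\,d\mu_s(w)
\le\int_{\partial\St}\|K(w)\|_w\,d\mu_s(w).
\end{equation}
To recall the proof, let $h$ be the outer function with boundary modulus
$(\|K(w)\|_w+\eta)^{-1}$, where $\eta>0$. Then $hK$ is in the unit ball of
$\Finf$, so $\|K(s)\|_s\le1/|h(s)|$. Letting $\eta\to0$ gives the first
inequality, and the second is Jensen's.

The vertical translates $K_t(z):=K(z+it)$ of $K\in\Finf$ are again in
$\Finf$. The boundary functions are bounded, and translation is continuous
in $L_{1,\mathrm{loc}}(\R;X_j)$. Hence \eqref{eq:calderon}, applied to
$K_t-K_{t'}$, shows that
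\begin{equation}\label{eq:continuous}
t\mapsto K(s+it)\ \text{ is continuous from $\R$ into $X_s$.}
\end{equation}

\begin{defi}
A function $F\in\Finf$ is \emph{minimal} if $\|F\|_\infty=1$ and
$\|F(z)\|_z=1$ at every interior point $z$. The set of minimal functions
is denoted by $\M$.
\end{defi}

We need only the existence and uniqueness part of Daher's theorem.

\begin{thm}[Daher {\cite[Proposition 3]{Da}}]\label{thm:daher}
For $0<s<1$ and $x\in S_{X_s}$, exactly one $F\in\Finf$ satisfies $F(s)=x$
and $\|F\|_\infty\le1$. This function is minimal.
\end{thm}

The set $\M$ is invariant under vertical translations. By Theorem
\ref{thm:daher} we may define, as in \cite{CFGT}, the \emph{vertical maps}
$\phi_s^t:S_{X_s}\to S_{X_s}$ by $\phi_s^t(F(s))=F(s+it)$ for $F\in\M$.
Replacing $F$ by $F_a$, we get
\begin{equation}\label{eq:flow}
\phi_s^t\big(F(s+ia)\big)=F\big(s+i(a+t)\big)
\qquad(F\in\M,\ a,t\in\R).
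\end{equation}

\section{Minimal functions at the border}\label{sec:border}

\subsection{Limits of norms}

We call $t\in\R$ a \emph{Lebesgue point} of $K\in\Finf$ if there is
$v\in X_1$ such that
\[
\lim_{r\to0^+}\frac1{2r}\int_{-r}^r\|K(1+it+iu)-v\|_1\,du=0 .
\]
By Lebesgue's differentiation theorem for Bochner integrals
\cite[Theorem II.2.9]{DU}, this holds for almost every $t$ with
$v=K(1+it)$. At a Lebesgue point, $K(1+it)$ will always mean $v$. The
kernels $p_s$ are even, decrease in $|u|$ and concentrate at $0$ as
$s\to1$. So at each Lebesgue point we have, as usual,
\begin{equation}\label{eq:lebesgue}
\lim_{s\to1}\int_\R\|K(1+it+iu)-K(1+it)\|_1\,p_s(u)\,du=0 .
\end{equation}

Two remarks on functionals will each be used twice. First, let $N$ be the
set of those $\psi\in\Sigma^*$ whose restriction to $X_1$ has norm at most
$1$. The restrictions of the elements of $\Sigma^*$ form a subspace of
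$X_1^*$ which separates points. By reflexivity this subspace is norm
dense, and so
\begin{equation}\label{eq:norming}
\|v\|_1=\sup_{\psi\in N}\re\psi(v)\qquad(v\in X_1).
\end{equation}
Second, for $\psi\in\Sigma^*$ and $F$ in the unit ball of $\Finf$, the
Poisson formula gives
\begin{equation}\label{eq:poisson}
\re\psi(F(s))\le(1-s)\|\psi\|_{\Sigma^*}
+s\,\esssup_{u\in\R}\ \re\psi(F(1+iu)).
\end{equation}

The next lemma should be compared with \cite[Lemma 4.13]{CFGT}, which
concerns functions with finite dimensional range.

\begin{lemma}\label{lem:limit}
Let $t$ be a Lebesgue point of $K\in\Finf$. Then, as $s\to1$, we have
$K(s+it)\to K(1+it)$ in $\Sigma$ and
\[
\|K(s+it)\|_s\longrightarrow\|K(1+it)\|_1 .
\]
\end{lemma}

\begin{proof}
After a translation, $t=0$. The left line has $\mu_s$-measure $1-s$.
Therefore \eqref{eq:lebesgue} and the Poisson formula give $K(s)\to K(1)$
in $\Sigma$, while \eqref{eq:lebesgue} and \eqref{eq:calderon} give
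$\limsup_{s\to1}\|K(s)\|_s\le\|K(1)\|_1$.

By \eqref{eq:poisson}, each $\psi\in N$ has norm at most
$(1-s)\|\psi\|_{\Sigma^*}+s$ on $X_s$, and this bound tends to $1$. Hence
\[
\re\psi(K(1))=\lim_{s\to1}\re\psi(K(s))\le\liminf_{s\to1}\|K(s)\|_s ,
\]
and we conclude by \eqref{eq:norming}.
\end{proof}

\subsection{Distances at the centre and on the border}

The following lemma plays the role of \cite[Lemma 6.3]{CFGT}. The use of
the midpoint $(F+G)/2$ goes back to Cwikel and Reisner \cite{CR} and to
Daher \cite{Da}.

\begin{lemma}\label{lem:centre}
Let $F,G\in\M$, and put
\[
\rho=\|F(\tfrac12)-G(\tfrac12)\|_{1/2},\qquad d(t)=\|(F-G)(1+it)\|_1 .
\]
Let $A\subset\R$ be measurable and $0<\eps\le2$.
\begin{itemize}
\item[(a)] If $d\le\eps$ a.e.\ on $A$, then
$\rho\le2(\eps/2)^{\gamma(A)/2}$.
\item[(b)] If $d\ge\eps$ a.e.\ on $A$, then
$\rho\ge\gamma(A)\,\delta(\eps)$.
\end{itemize}
\end{lemma}

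\begin{proof}
Both $(F-G)/2$ and $(F+G)/2$ have norm at most $1$ a.e.\ on $\partial\St$,
and $\mu_{1/2}(1+iA)=\gamma(A)/2$. So (a) is the first inequality of
\eqref{eq:calderon} for $(F-G)/2$. In case (b), the function $(F+G)/2$ has
norm at most $1-\delta(\eps)$ a.e.\ on $1+iA$. The triangle inequality and
\eqref{eq:calderon} then give
\[
1-\frac\rho2\le\Big\|\frac{F(\frac12)+G(\frac12)}2\Big\|_{1/2}
\le1-\frac{\gamma(A)}2\,\delta(\eps).\qedhere
\]
\end{proof}

\subsection{Density of the boundary values}

Let $\M_0$ be the set of minimal functions having $0$ as a Lebesgue point,
and let
\[
D_{1/2}=\{F(\tfrac12):F\in\M_0\},\qquad D_1=\{F(1):F\in\M_0\}.
\]
Lemma \ref{lem:limit} shows that $D_1\subset S_{X_1}$.

\begin{lemma}\label{lem:dense}
$D_{1/2}$ is dense in $S_{X_{1/2}}$, and $D_1$ is dense in $S_{X_1}$.
\end{lemma}

\begin{proof}
If $F\in\M$, then for almost every $t$ we have $F_t\in\M_0$, and hence
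$F(\frac12+it)\in D_{1/2}$ and $F(1+it)\in D_1$. Letting $t\to0$ through
such values and using \eqref{eq:continuous} proves the first assertion, as
in \cite[Corollary 5.18]{CFGT}.

For the second, by regularity it suffices to approximate a vector
$v\in S_{X_1}\cap X_0$. Let $0<\eps\le2$, and use \eqref{eq:norming} to
choose $\psi\in N$ with $\re\psi(v)>1-\delta(\eps)$. For $0<s<1$, apply
\eqref{eq:poisson} to the minimal function whose value at $s$ is
$v/\|v\|_s$. Almost all of its values on the right line lie in $D_1$, so
\[
\frac{\re\psi(v)}{\|v\|_s}\le(1-s)\|\psi\|_{\Sigma^*}
+s\sup_{v'\in D_1}\re\psi(v').
\]
Let $s\to1$. Then $\|v\|_s\to1$, by Lemma \ref{lem:limit} for the constant
function $v$. It follows that some $v'\in D_1$ satisfies
$\re\psi(v')>1-\delta(\eps)$. Thus $\|(v+v')/2\|_1>1-\delta(\eps)$, which
forces $\|v-v'\|_1<\eps$.
\end{proof}

\section{Uniform scales}\label{sec:uniform}

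\subsection{The uniform homeomorphism}

The two properties below are those of \cite[Definition 6.4]{CFGT}, where
$\gamma$ is written $\gamma^1_{1/2}$.

\begin{defi}\label{def:uniform}
Call a measurable set $T\subset\R$ \emph{$\eps$-uniform} if there is
$\alpha>0$ such that, for all $t\in T$, $\frac12<s<1$ and
$x,y\in S_{X_s}$,
\[
\|x-y\|_s<\alpha\ \Longrightarrow\ \|\phi_s^t(x)-\phi_s^t(y)\|_s<\eps .
\]
The scale is \emph{uniform to the right} if for every $\eps>0$ there is an
$\eps$-uniform set $T$ with $\gamma(T)\ge1-\eps$. It is \emph{locally
uniform to the right} if there is a set $T_0$ with $\gamma(T_0)>0$ such
that $\{t\}$ is $\eps$-uniform for every $t\in T_0$ and every $\eps>0$.
\end{defi}

A scale which is uniform to the right satisfies the hypothesis of the next
theorem with $c=1/2$.

\begin{thm}\label{thm:main}
Let $(X_0,X_1)$ be a regular couple of reflexive spaces with $X_1$
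uniformly convex. Assume that there is $c>0$ such that, for every
$\eps>0$, some $\eps$-uniform set has $\gamma$-measure at least $c$. Then
the map
\[
\Phi:F(\tfrac12)\longmapsto F(1)\qquad(F\in\M_0)
\]
extends to a uniform homeomorphism from $S_{X_{1/2}}$ onto $S_{X_1}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:daher}, $\Phi$ is a well defined map from $D_{1/2}$
onto $D_1$. Fix $0<\eps<2$, an $\eps$-uniform set $T$ with
$\gamma(T)\ge c$, and a corresponding $\alpha\in(0,2)$. Let $F,G\in\M_0$,
and define $\rho$ and $d$ as in Lemma \ref{lem:centre}. Thus $\rho$ is the
distance between two points of $D_{1/2}$, and $d(0)$ is the distance
between their images.

Suppose that $t\in T$, and that $a$ and $a+t$ are Lebesgue points of
$F-G$. Then
\begin{equation}\label{eq:transfer}
d(a)<\alpha\ \Longrightarrow\ d(a+t)\le\eps .
\end{equation}
Indeed, if $d(a)<\alpha$, then Lemma \ref{lem:limit} gives
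$\|(F-G)(s+ia)\|_s<\alpha$ for $s$ near $1$. For these $s$ we have
$\|(F-G)(s+i(a+t))\|_s<\eps$, by \eqref{eq:flow} and the choice of
$\alpha$. A second application of Lemma \ref{lem:limit} gives
$d(a+t)\le\eps$.

Now $0$ is a Lebesgue point of $F-G$, and so are $t$ and $-t$ for almost
every $t$. If $d(0)<\alpha$, then \eqref{eq:transfer} with $a=0$ shows
that $d\le\eps$ a.e.\ on $T$. If $d(0)>\eps$, then \eqref{eq:transfer}
with $a=-t$ shows that $d\ge\alpha$ a.e.\ on $-T$. Since
$\gamma(-T)=\gamma(T)\ge c$, Lemma \ref{lem:centre} yields
\[
d(0)<\alpha\ \Longrightarrow\ \rho\le2(\eps/2)^{c/2},
\qquad\qquad
d(0)>\eps\ \Longrightarrow\ \rho\ge c\,\delta(\alpha).
\]
As $\eps$ is arbitrary, the first implication shows that $\Phi$ is
injective with a uniformly continuous inverse, and the second shows that
$\Phi$ is uniformly continuous. By Lemma \ref{lem:dense}, $\Phi$ is then a
uniform homeomorphism between dense subsets of the complete metric spaces
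$S_{X_{1/2}}$ and $S_{X_1}$. It therefore extends to a uniform
homeomorphism between the two spheres.
\end{proof}

Now let $X$ be a uniformly convex complex space with a $1$-FDD
$(Y_n)_{n\ge1}$, and let $P_n$ be the projection onto
$E_n=Y_1\oplus\dots\oplus Y_n$. Recall how the couple $(\overline{X}^*,X)$
is formed. An inner product on $\bigcup_nE_n$ which makes the $Y_n$
mutually orthogonal identifies $\bigcup_nE_n$ with a subspace of
$\overline{X}^*$. This subspace is dense, because an FDD of a reflexive
space is shrinking. We thus have a regular couple of reflexive spaces, on
both of which the $P_n$ are contractions converging pointwise to the
identity.

\begin{coro}[{\cite[Corollary 6.11]{CFGT}}]\label{cor:main}
For such a space $X$, if the scale $(\overline{X}^*,X)$ is uniform to the
right, then the spheres $S_X$ and $S_{\ell_2}$ are uniformly homeomorphic.
\end{coro}

\begin{proof}
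Apply Theorem \ref{thm:main} together with the standard identity
$X_{1/2}=\ell_2$. We recall why the latter holds. Since $P_n$ is
contractive on both endpoints, the norm which $X_{1/2}$ induces on $E_n$
is that of $(\overline{E_n}^*,E_n)_{1/2}$. For any finite dimensional
space identified with its antidual by an inner product, this is the norm
of that inner product (see \cite{W}). Finally, $\bigcup_nE_n$ is dense in
$X_{1/2}$, by \eqref{eq:calderon} for $K-P_nK$ and dominated convergence.
\end{proof}

\subsection{Two complements}

The proof of the main result is now complete. We add that the
homeomorphism obtained is the limit Mazur map of \cite{CFGT}, and that it
respects a common FDD, as in \cite[Proposition 6.10(3)]{CFGT}.

\begin{rema}
In Theorem \ref{thm:main} we have $\M_0=\M$, and
$\Phi(F(\frac12))=\lim_{s\to1}F(s)$ in $\Sigma$ for every $F\in\M$. If the
couple has a common $1$-FDD with initial segments $E_n$, then $\Phi$ maps
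$S_{X_{1/2}}\cap E_n$ onto $S_{X_1}\cap E_n$.
\end{rema}

\begin{proof}
For $F\in\M$ we have $F(1+it)=\Phi(F(\frac12+it))$ for almost every $t$,
and the right-hand side is continuous in $t$ by \eqref{eq:continuous}.
Hence $0$ is a Lebesgue point of $F$, and Lemma \ref{lem:limit} gives the
limit.

If $F\in\M$ and $F(s)\in E_n$ for one $s\in(0,1)$, then $P_nF=F$ by the
uniqueness in Theorem \ref{thm:daher}. So $\Phi(S_{X_{1/2}}\cap E_n)$ is a
compact subset of $S_{X_1}\cap E_n$. It is also dense there, since for
$v\in E_n$ the proof of Lemma \ref{lem:dense} involves only minimal
functions with values in $E_n$.
\end{proof}

Local uniformity is used in \cite[Proposition 6.9(1)]{CFGT} to obtain
injectivity of the limit map on finitely supported vectors. In fact it
suffices for the whole conclusion.

\begin{rema}
The hypothesis of Theorem \ref{thm:main} holds whenever the scale is
locally uniform to the right.
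\end{rema}

\begin{proof}
Let $T_0$ be as in Definition \ref{def:uniform}, and fix $\eps>0$. For
$k\ge1$, let $T_k$ be the set of those $t$ such that
$\|\phi_s^t(x)-\phi_s^t(y)\|_s\le\eps/2$ whenever $\frac12<s<1$,
$x,y\in S_{X_s}$ and $\|x-y\|_s<1/k$. These sets are closed by
\eqref{eq:continuous}, and they are $\eps$-uniform. They increase with
$k$, and their union contains $T_0$. So we may take $c=\gamma(T_0)/2$.
\end{proof}

\end{document}
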